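\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[A short proof of logarithmic concentration on the torus]
{A short proof of logarithmic concentration for the focusing cubic
Schr\"odinger equation on the two-dimensional torus}
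\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40, 35B44}
\keywords{Nonlinear Schr\"odinger equation, ground-state mass,
infinite-time concentration, growth of Sobolev norms}
\begin{document}
\begin{abstract}
X.~Chen recently proved that the focusing cubic Schr\"odinger equation
on a square torus of period \(L\) has a smooth global solution, of
ground-state mass and zero energy, which approaches a periodized ground
state in all Sobolev spaces while its scale obeys
\(L/\lambda(t)=2\log t+\frac{11}{2}\log\log t+O(1)\).
We give a short proof of the full theorem. The profile is the
periodized ground state itself, with no correction, and only its scale
and phase are modulated. The conservation laws bound the remainder in
\(H^1\), one monotone quantity determines the scale, and a barrier
argument bounds the higher derivatives. The interaction of the periodic
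images is needed only up to multiplicative constants.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let \(L>0\) and \(\T_L^2=\R^2/(L\Z^2)\). This paper is about the equation
\begin{equation}\label{eq:nls}
 i\partial_tu+\Delta u+|u|^2u=0,\qquad (t,x)\in\R\times\T_L^2,
\end{equation}
whose flow preserves the mass and the energy
\[
 M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac14\int|u|^4 .
\]
Let \(Q\) be the positive radial decaying solution of
\(-\Delta Q+Q=Q^3\) on \(\R^2\), unique by \cite{Kwong89}, and put
\(m=\int_{\R^2}Q^2\). For a rapidly decaying function \(f\) on \(\R^2\)
and \(\lambda>0\), set
\[
 f_\lambda(x)=\lambda^{-1}\sum_{j\in\Z^2}f\Big(\frac{x-Lj}{\lambda}\Big).
\]
Our Sobolev norms are \(\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|_2\) and
\(\|v\|_{\dot H^s}=\|(-\Delta)^{s/2}v\|_2\), always with respect to
Lebesgue measure. Our aim is a simpler proof of the following result of
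Chen \cite[Theorem~1.1]{Chen26}.

\begin{theorem}\label{thm:main}
Let \(L>0\). Equation \eqref{eq:nls} has a solution
\[
 u\in C^\infty(\R\times\T_L^2)\cap\bigcap_{k\ge0}C(\R;H^k(\T_L^2))
\]
with \(M(u)=m\) and \(E(u)=0\), which at every time is unchanged by
\(x_1\mapsto-x_1\), \(x_2\mapsto-x_2\) and \(x_1\leftrightarrow x_2\),
and which behaves as follows when \(t\to+\infty\). For some functions
\(\lambda(t)>0\) and \(\gamma(t)\in\R\), smooth for large \(t\),
\begin{gather}
 \frac L{\lambda(t)}=2\log t+\frac{11}2\log\log t+O(1),\label{intro:scale}\\
 \|u(t)-e^{i\gamma(t)}Q_{\lambda(t)}\|_{H^k}\longrightarrow0
 \quad\text{for each integer }k\ge0,\label{intro:profile}\\
 \|u(t)\|_{H^s}\sim\|Q\|_{\dot H^s(\R^2)}\Big(\frac{2\log t}L\Big)^s
 \quad\text{for each real }s>0.\label{intro:growth}
\end{gather}
\end{theorem}

No result of \cite{Chen26} is assumed. We use only classical facts
about \(Q\) and about the local Cauchy problem, which are stated in
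Section~\ref{sec:ground} and at the start of
Section~\ref{sec:construction}. The paper \cite{Chen26} also contains a
uniqueness theorem and finer expansions of \(\lambda\) and \(\gamma\).
They are not part of Theorem~\ref{thm:main}, and we do not reprove them.

Growth of Sobolev norms on \(\T^2\) has mostly been studied for the
defocusing equation; see Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT10} and the recent preprint \cite{Chen26b}. In the focusing
case a solution of mass \(m\) may instead concentrate in space. Burq,
G\'erard and Tzvetkov \cite{BGT03} showed that this can happen in finite
time on plane domains and on the torus. Concentration at a logarithmic
rate in infinite time was discovered by Martel and Rapha\"el
\cite{MartelRaphael18}, for several interacting bubbles in the plane.
Chen recognized that on a torus the periodic images of a single bubble
have the same effect. His proof adds a quadratic phase and a mass
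corrector to each image, computes sharp differentiated asymptotics of
the overlaps, and selects a zero-energy branch of profiles. It then
modulates three parameters and estimates the remainder through a moving
symplectic projection. None of these steps is needed below.

Several other ideas of \cite{Chen26} are kept. These are the comparison
of the mass overlap with the nonlinear overlap, the use of scaled norms
on the fixed torus, the prescription of a terminal scale, and the use of
energies formed from powers of the linearized generator.
Section~\ref{sec:global} is a condensed form of the continuation
argument of \cite{Chen26}; the gauge transformation in it goes back to
Banica \cite{Banica04}.

The simplification comes from a method developed for threshold
multi-solitons by Jendrej and Lawrie \cite{JL18}, Jendrej
\cite{Jendrej18}, and Jendrej, Kowalczyk and Lawrie \cite{JKL22}. There,
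energy conservation bounds the remainder in terms of the interaction,
and a momentum-type functional replaces the derivative of a modulation
parameter. Our functional is the pairing of the remainder with the
scaling direction. It appears in the local virial estimates of Merle and
Rapha\"el \cite{MR05}, and in the instability theory of degenerate
standing waves of Comech and Pelinovsky \cite{CP03}, Ohta \cite{Ohta11}
and Maeda \cite{Maeda12}. The passage from backward solutions to a limit
is due to Merle \cite{Merle90}. For higher-order energies in such
constructions, see also C\^ote and Friederich \cite{CF21}.

\subsection*{The construction}

Put
\[
 D=L/\lambda,\qquad B=B(D)=D^{-1/4}e^{-D/2}.
\]
The profile \(Q_\lambda\) solves the stationary equation up to an error
of size \(B^2\), and its action falls short of the Euclidean value by
the same amount. Its mass exceeds \(m\) by the larger amount \(DB^2\).
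Write a solution of mass \(m\) and nonpositive energy as
\(e^{i\gamma}(Q_\lambda+w)\). Conservation of the action gives
\(w=O(B)\) in the scaled \(H^1\) norm, with no integration in time. One
linear functional \(b\) of \(w\) then satisfies, in the time
\(ds=\lambda^{-2}dt\),
\[
 D_s/D=b+O(B^2),\qquad -b_s\asymp DB^2 .
\]
The right side of the second relation is the excess mass. It is \(D\)
times larger than all terms quadratic in \(w\), which is why the crude
bound on \(w\) suffices. These relations give
\(t\asymp D^{-11/4}e^{D/2}\). Because \(D\) is essentially the logarithm
of \(t\), the unspecified constants only affect the \(O(1)\) in
\eqref{intro:scale}.

The same factor \(D\) gives smoothness. While \(w=O(B)\) in a higher
norm, the corresponding linearized energy varies at rate \(O(B^3)\). A
quantity comparable to \(B^2\) varies at the faster rate \(DB^3\), and
so acts as a barrier. No projection is required, since the square of the
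generator almost annihilates both modulation directions.

Section~\ref{sec:profile} estimates the overlaps.
Section~\ref{sec:construction} constructs the solution.
Section~\ref{sec:global}, which is independent of the construction,
proves the global existence statement used there.

\section{The periodized ground state}\label{sec:profile}

We use the real pairing \(\ip fg=\Re\int f\overline g\). The relation
\(X\lesssim Y\) means \(X\le CY\), and \(X\asymp Y\) means
\(X\lesssim Y\lesssim X\). Constants may depend on \(L\), on fixed
profiles and on a number of derivatives, but not on \(D\), which is
always assumed large. A function is called even if \(f(-x)=f(x)\).

On \(\T_L^2\) we use the scaled norms
\[
 \|z\|_{k,\lambda}=\|(1-\lambda^2\Delta)^{k/2}z\|_2 .
\]
If \(z(x)=\lambda^{-1}\varepsilon(x/\lambda)\), this is the norm of
\(\varepsilon\) in \(H^k(\T_D^2)\). The embeddings
\(H^1(\T_D^2)\subset L^4\cap L^6\), and the algebra property of
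\(H^k(\T_D^2)\) for \(k\ge2\), hold uniformly for \(D\ge1\), as one sees
by covering with unit squares. The symbol \(\cO(X)\) stands for a
function whose norm \(\|\cdot\|_{k,\lambda}\) is at most \(C_kX\) for
every \(k\).

\subsection{Classical properties of the ground state}\label{sec:ground}

Let
\[
 L_+=-\Delta+1-3Q^2,\quad L_-=-\Delta+1-Q^2,\quad
 \Lambda f=f+y\cdot\nabla f,\quad I_2=\int|y|^2Q^2 .
\]
We have \(\int Q^4=2m\), and Weinstein's inequality \cite{Weinstein83}
reads
\begin{equation}\label{prof:gn}
 \|f\|_4^4\le\frac2m\|f\|_2^2\|\nabla f\|_2^2,\qquad f\in H^1(\R^2).
\end{equation}
The radial differential equation gives
\begin{equation}\label{prof:decay}
 Q(y)\asymp(1+|y|)^{-1/2}e^{-|y|},\qquad|\partial^\beta Q|\lesssim Q ;
\end{equation}
see \cite[\S1.5]{MartelRaphael18} for \(Q\) and \(Q'\), and
differentiate the equation for the other derivatives. By direct
computation,
\begin{equation}\label{prof:kernel}
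\begin{gathered}
 L_-Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(|y|^2Q)=-4\Lambda Q,\\
 \ip{\Lambda Q}Q=0,\qquad\ip{\Lambda Q}{|y|^2Q}=-I_2 .
\end{gathered}
\end{equation}
Finally, there are \(c,C>0\) such that every even \(\eta\in H^1(\R^2)\)
satisfies
\begin{equation}\label{prof:coercive}
\begin{split}
 \ip{L_+\Re\eta}{\Re\eta}+\ip{L_-\Im\eta}{\Im\eta}
 \ge{}&c\|\eta\|_{H^1}^2\\
 &-C\big(\ip\eta Q^2+\ip\eta{|y|^2Q}^2+\ip\eta{iQ}^2\big).
\end{split}
\end{equation}
For the real part this is the coercivity estimate of Weinstein
\cite{Weinstein85}; see \cite[(1.24)]{MartelRaphael18}. For the
imaginary part, the positivity of \(Q\) shows that \(0\) is the lowest
eigenvalue of \(L_-\) and is simple, while the essential spectrum is
\([1,\infty)\).

\subsection{The interaction of the images}

From now on \(\varphi=Q_\lambda\). The action at scale \(\lambda\), its
gradient, and its Hessian at \(\varphi\) are
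\[
\begin{gathered}
 S(v)=\lambda^2E(v)+\tfrac12M(v),\qquad
 S'(v)=-\lambda^2\Delta v+v-\lambda^2|v|^2v,\\
 \cL z=-\lambda^2\Delta z+z-\lambda^2\varphi^2(2z+\overline z).
\end{gathered}
\]
The real-linear operator \(\cL\) is symmetric. Let \(\mathcal Y\) be the
class of smooth real functions on \(\R^2\) each of whose derivatives is
bounded by a polynomial times \(e^{-|y|}\). It contains \(Q\) and
\(|y|^2Q\), and is stable under products and under \(\Lambda\).

\begin{lemma}[Overlap estimates]\label{prof:overlap}
For large \(D\),
\begin{equation}\label{prof:main}
 S'(\varphi)=\cO(B^2),\qquad\frac m2-S(\varphi)\asymp B^2,\qquad
 A:=M(\varphi)-m\asymp DB^2 .
\end{equation}
If \(f,g\in\mathcal Y\), then \(f_\lambda=\cO(1)\),
\(\ip{f_\lambda}{g_\lambda}=\ip fg+O(B)\), and
\begin{equation}\label{prof:transfer}
 \cL f_\lambda=(L_+f)_\lambda+\cO(B),\qquad
 \cL(if_\lambda)=i(L_-f)_\lambda+\cO(B).
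\end{equation}
\end{lemma}

\begin{proof}
We work in the variable \(y=x/\lambda\), on the cell \([-D/2,D/2]^2\).
Write \(f^{(j)}=f(\cdot-Dj)\), \(Zf=\sum_jf^{(j)}\) and \(\Phi=ZQ\). On
the cell, \(|y|\le D/\sqrt2\), and
\(|y-Dj|\ge\max\{D/2,\,|y|,\,D|j|-|y|\}\) for \(j\ne0\). Hence, for
\(\theta\in\{3/4,1\}\),
\begin{equation}\label{prof:sums}
 \sum_je^{-\theta|y-Dj|}\lesssim e^{-\theta|y|},\qquad
 \sum_{j\ne0}e^{-\theta|y-Dj|}\lesssim e^{-\theta D+\theta|y|}.
\end{equation}
With \eqref{prof:decay} this gives \(\Phi\lesssim e^{-|y|}\) and
\(0\le\Phi-Q\lesssim B^2e^{|y|}\).

The rescaled form of \(S'(\varphi)\) is \(-G\), where
\(G=\Phi^3-Z(Q^3)\). Since \(G\) is a sum of positive products of
translates of \(Q\),
\[
 |\partial^\beta G|\lesssim G\le\Phi^3-Q^3\le3\Phi^2(\Phi-Q)
 \lesssim B^2e^{-|y|}.
\]
This proves the first claim in \eqref{prof:main}. Next let \(K\) be the
integral over the cell of \(\sum_{j\ne l}(Q^{(j)})^3Q^{(l)}\). The term
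\(j=0\), \(l=(1,0)\) on the unit disc shows that \(K\gtrsim B^2\). From
\((1-\Delta)\Phi=Z(Q^3)\) we get
\[
 S(\varphi)=\frac12\int\Phi\,Z(Q^3)-\frac14\int\Phi^4
 =\frac m2+\frac K4-\frac14\int\Phi G .
\]
Since \(G\ge3\sum_{j\ne l}(Q^{(j)})^2Q^{(l)}\), we have
\(3K\le\int\Phi G\lesssim B^2\). The second claim follows.

Unfolding the mass gives \(A=\sum_{j\ne0}J(D|j|)\), where
\(J(r)=\int_{\R^2}Q(y)Q(y-re_1)\,dy\). It is enough to show that
\(J(r)\asymp r^{1/2}e^{-r}\) for large \(r\). Put \(\rho_1=|y|\) and
\(\rho_2=|y-re_1|\). On the rectangle \(r/4\le y_1\le3r/4\),
\(|y_2|\le\sqrt r\), which has area \(r^{3/2}\), we have
\(\rho_1+\rho_2\le r+4\). The integrand there is
\(\gtrsim r^{-1}e^{-r}\), which gives the lower bound. For the upper
bound use elliptic coordinates, in which
\(\rho_{1,2}=\frac r2(\cosh\xi\pm\cos\tau)\) and
\(dy=\rho_1\rho_2\,d\xi\,d\tau\):
\[
 J(r)\lesssim\int_0^{2\pi}\!\!\int_0^\infty
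 (\rho_1\rho_2)^{1/2}e^{-r\cosh\xi}\,d\xi\,d\tau
 \lesssim re^{-r}\int_0^\infty e^{-r\xi^2/2}\cosh\xi\,d\xi
 \lesssim r^{1/2}e^{-r}.
\]

Finally let \(f,g\in\mathcal Y\), and use \eqref{prof:sums} with
\(\theta=3/4\). Every derivative of \(Zf\) is \(O(e^{-3|y|/4})\) on the
cell, so \(f_\lambda=\cO(1)\). In
\[
 Zf\,Zg-Z(fg)=\sum_{j\ne l}f^{(j)}g^{(l)}
\]
each term has a nonzero index. This function and its derivatives are
therefore \(O(e^{-3D/4})\), and \(D^2e^{-3D/4}\lesssim B\). Integrating
over the cell gives the formula for the pairing. Two applications show
that \(\Phi^2Zf-Z(Q^2f)\) is \(O(B)\) in each \(H^k(\T_D^2)\). As \(Z\)
commutes with \(\Delta\), this proves \eqref{prof:transfer}.
\end{proof}

The terminal data are normalized multiples of the profile. For large
\(N\), take \(\lambda=L/N\) and define
\[
 v_N=\big(m/M(\varphi)\big)^{1/2}\varphi .
\]
This smooth real function has mass \(m\) and the symmetries of the
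square. By \eqref{prof:main} and Taylor's formula,
\begin{equation}\label{prof:terminal}
 v_N-\varphi=\cO(NB(N)^2),\qquad
 \lambda^2E(v_N)=S(\varphi)-\frac m2+O(N^2B(N)^4).
\end{equation}
Thus \(-E(v_N)\asymp N^2B(N)^2\). In particular, \(E(v_N)\) is negative
and tends to zero.

\section{The backward construction}\label{sec:construction}

We recall the elementary Cauchy theory. For integers \(k\ge2\), the
algebra property makes \eqref{eq:nls} locally well posed in
\(H^k(\T_L^2)\), with continuous dependence on compact subintervals of
the lifespan. Mass, energy and the symmetries of the square are
preserved. The lifespan does not depend on \(k\), because
\(\||u|^2u\|_{H^k}\lesssim\|u\|_\infty^2\|u\|_{H^k}\). By the argument of
Br\'ezis and Gallou\"et \cite{BG80}, which uses the inequality
\(\|u\|_\infty^2\le C(\|u\|_{H^1})\log(2+\|u\|_{H^2})\), the \(H^1\)
norm is unbounded near any finite endpoint of the lifespan. We also use
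Proposition~\ref{glob:prop} below, by which \(H^2\) solutions with
\(M=m\) and \(E\le0\) are global.

\subsection{Two constraints and the positive Hessian}

Define the real functions
\[
 \psi=(\Lambda Q)_\lambda,\qquad
 \chi=(|y|^2Q)_\lambda-\kappa\varphi,\qquad
 \kappa=\ip{(|y|^2Q)_\lambda}\varphi/M(\varphi),
\]
so that \(\ip\varphi\chi=0\). Since
\(\lambda\partial_\lambda f_\lambda=-(\Lambda f)_\lambda\), we have
\(\lambda\partial_\lambda\varphi=-\psi\). For the same reason
\(\varphi,\psi,\chi\) and their derivatives \(\lambda\partial_\lambda\)
are all \(\cO(1)\). Lemma~\ref{prof:overlap} and \eqref{prof:kernel} give
\begin{equation}\label{mod:kernel}
\begin{gathered}
 \cL(i\varphi)=\cO(B),\qquad\cL\psi=-2\varphi+\cO(B),\qquad
 \cL(i\chi)=-4i\psi+\cO(B),\\
 \ip\varphi\psi=O(B),\qquad\ip\psi\chi=-I_2+O(B).
\end{gathered}
\end{equation}
We shall write solutions in the form
\begin{equation}\label{mod:decomposition}
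 u=e^{i\gamma}(\varphi+w),\qquad\ip w\chi=\ip w{i\varphi}=0 .
\end{equation}
For given \(u\), these are two equations for \((\log\lambda,\gamma)\).
Since \(\lambda\partial_\lambda w=\psi\) and
\(\partial_\gamma w=-i(\varphi+w)\), their Jacobian matrix is
\begin{equation}\label{mod:jacobian}
 \operatorname{diag}(-I_2,-m)+O(B+\|w\|_2).
\end{equation}
It is invertible when \(D\) is large and \(\|w\|_2\) is small.

\begin{lemma}[Coercivity]\label{mod:coercivity}
There are \(c,C>0\) such that, for large \(D\), every even
\(w\in H^1(\T_L^2)\) with \(\ip w\chi=\ip w{i\varphi}=0\) satisfies
\[
 \ip{\cL w}w\ge c\|w\|_{1,\lambda}^2-C\ip w\varphi^2 .
\]
\end{lemma}

\begin{proof}
Fix an even \(\zeta\in C_c^\infty(\R^2;[0,1])\), equal to one near the
origin, with \(\sum_j\zeta(\cdot-j)^2=1\). Put
\(\zeta_D=\zeta(\cdot/D)\) and \(\varepsilon(y)=\lambda w(\lambda y)\).
We apply \eqref{prof:coercive} to the function
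\(\eta=\zeta_D\varepsilon\) on \(\R^2\). Unfolding gives
\[
 \|\eta\|_2=\|\varepsilon\|_2,\qquad
 \|\nabla\eta\|_2^2=\|\nabla\varepsilon\|_2^2+O(D^{-2})\|\varepsilon\|_2^2,
 \qquad\ip\eta f=\ip\varepsilon{Z(\zeta_Df)},
\]
where \(\varepsilon\) is integrated over one cell and \(Z\) is the
periodization used in Lemma~\ref{prof:overlap}. Likewise the potential
\(Q^2\) for \(\eta\) becomes \(Z(\zeta_D^2Q^2)\) for \(\varepsilon\). As
\(D\to\infty\), \(Z(\zeta_D^2Q^2)-\Phi^2\to0\) uniformly, and
\(\|Z(\zeta_Df)-Zf\|_2\to0\) for \(f\in\mathcal Y\). So each term of
\eqref{prof:coercive} differs from its periodic analogue by
\(o(1)\|w\|_2^2\), which can be absorbed. It remains to note that
\(\ip w{(|y|^2Q)_\lambda}=\kappa\ip w\varphi\).
\end{proof}

\subsection{The modulation equations}

A subscript \(s\) denotes the derivative \(\lambda^2\partial_t\), taken
at fixed \(x\). Along a decomposition \eqref{mod:decomposition}, set
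\[
 h=D_s/D,\qquad\omega=\gamma_s-1,\qquad b=\frac4{I_2}\ip w{i\psi},\qquad
 \cA=-i\cL .
\]
Then \(\varphi_s=h\psi\), and \(v=\varphi+w\) solves
\(iv_s=S'(v)+\omega v\). Therefore
\begin{equation}\label{mod:equation}
 w_s=\cA w-i\omega\varphi-h\psi+g,
\end{equation}
where
\begin{equation}\label{mod:g}
 g=-i\omega w-iS'(\varphi)
   +i\lambda^2\big(2\varphi|w|^2+\varphi w^2+|w|^2w\big).
\end{equation}

\begin{lemma}[Reduced dynamics]\label{mod:dynamics}
There is \(\delta>0\) with the following property. Let \(u\) be a smooth
even solution with \(M(u)=m\) and \(E(u)\le0\). Suppose that
\eqref{mod:decomposition} holds on an interval, with smooth parameters,
\(D\) large and \(\|w\|_{1,\lambda}\le\delta\). Then, on that interval,
\begin{gather}
 \|w\|_{1,\lambda}+|b|+|h|+|\omega|\lesssim B,\label{mod:size}\\
 h=b+O(B^2),\qquad-b_s\asymp DB^2.\label{mod:ode}
\end{gather}
\end{lemma}

\begin{proof}
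The mass condition says that
\begin{equation}\label{mod:mass}
 2\ip w\varphi=-A-\|w\|_2^2 .
\end{equation}
Together with the sign of the energy, it also gives
\[
 \frac m2\ge S(\varphi+w)
 =S(\varphi)+\ip{S'(\varphi)}w+\frac12\ip{\cL w}w+O(\|w\|_{1,\lambda}^3).
\]
By \eqref{prof:main}, \eqref{mod:mass} and Lemma~\ref{mod:coercivity},
\(\|w\|_{1,\lambda}^2\lesssim B^2+A^2+\|w\|_{1,\lambda}^3\). Since
\(A\lesssim B\), a small \(\delta\) yields
\(\|w\|_{1,\lambda}\lesssim B\), and hence \(|b|\lesssim B\).

Put \(e=B^2+B(|h|+|\omega|)\), and let \(T\) be one of
\(\chi,i\varphi,i\psi\). We have \(\|g\|_2\lesssim e\) and
\(\|T_s\|_2\lesssim|h|\). Thus \eqref{mod:equation} gives
\[
 \ip wT_s=\ip w{\cL(iT)}-\omega\ip{i\varphi}T-h\ip\psi T+O(e).
\]
By \eqref{mod:kernel}, the three choices of \(T\) give, in order,
\[
 0=I_2(h-b)+O(e),\qquad0=-m\omega+O(B+e),\qquad
 \frac{I_2}4b_s=2\ip w\varphi+O(e).
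\]
The first two relations imply \(|h|+|\omega|\lesssim B\). Hence
\(e\lesssim B^2\) and \(h=b+O(B^2)\). By \eqref{mod:mass}, the third
becomes \(\frac{I_2}4b_s=-A+O(B^2)\). This finishes the proof, because
\(A\asymp DB^2\) and \(D\) is large.
\end{proof}

We fix \(\delta\) so small that \eqref{mod:jacobian} is also invertible
whenever \(\|w\|_{1,\lambda}\le\delta\) and \(D\) is large.

\subsection{Solutions with real terminal data}

The data \(v_N\) are real, so \(b\) vanishes at the terminal time. Its
monotonicity then determines the earlier evolution of the scale. All
constants below are independent of \(N\).

\begin{proposition}\label{con:family}
There is \(D_0\) such that, for all large \(N\), one can find \(T_N>0\)
and a smooth global solution \(u_N\) with \(u_N(T_N)=v_N\) and the
following properties. On \([0,T_N]\) it has a smooth decomposition
\eqref{mod:decomposition} with \(D\ge D_0\),
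\(\|w\|_{1,\lambda}\le\delta\), \(D(T_N)=N\) and \(\gamma(T_N)=0\). On
this interval \eqref{mod:size} holds,
\begin{equation}\label{con:clock}
 D^{-11/4}e^{D/2}\asymp1+t,
\end{equation}
and the function \(q=b+B(N)\) satisfies
\begin{equation}\label{con:q}
 q\asymp B,\qquad-q_s\asymp DB^2 .
\end{equation}
\end{proposition}

\begin{proof}
For the moment prescribe \(v_N\) at time zero. The solution is global by
Proposition~\ref{glob:prop}. At time zero, \eqref{mod:decomposition}
holds with \(D=N\) and \(\gamma=0\), because \(w\) is a real multiple of
\(\varphi\). Also \(b(0)=0\), and \(\|w(0)\|_{1,\lambda}<\delta\) by
\eqref{prof:terminal}. The implicit function theorem continues the
decomposition smoothly to a maximal interval \((\tau,0]\) on which
\(D>D_0\) and \(\|w\|_{1,\lambda}<\delta\). For large \(D_0\),
Lemma~\ref{mod:dynamics} applies there. It shows that
\(\|w\|_{1,\lambda}\le\delta/2\), that \(b\) is strictly decreasing, and
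that \(0\le b\le1\).

We regard \(R=B^2=D^{-1/2}e^{-D}\) as a function of \(b\). Since
\(R_s=-(D+\frac12)Rh\), the relations \eqref{mod:ode} give
\[
 cb-CR\le\frac{dR}{db}\le Cb+CR
\]
for some \(c,C>0\). At \(b=0\) we have \(R=B(N)^2\). Multiplying by
\(e^{\pm Cb}\) and integrating, we find \(R\asymp B(N)^2+b^2\). This
proves \eqref{con:q}.

For large \(D_0\) it follows that \(\ell=\log(1/q)\asymp D\) and
\(\ell\ge6\). In physical time, \(-q_t=-L^{-2}D^2q_s\asymp\ell^3q^2\).
Thus the positive function \(\Theta=q^{-1}\ell^{-3}\) satisfies
\[
 \Theta_t=-\frac{q_t}{q^2\ell^3}\Big(1-\frac3\ell\Big)\asymp1,\qquad
 \Theta\asymp D^{-3}B^{-1}=D^{-11/4}e^{D/2}.
\]
In particular \(\tau\) is finite. By \eqref{mod:size},
\begin{equation}\label{con:lipschitz}
 |D_t|\lesssim D^3B\lesssim1,\qquad|\gamma_t|\lesssim D^2,
\end{equation}
so the parameters have finite limits at \(\tau\). The implicit function
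theorem extends the decomposition past \(\tau\), and maximality forces
\(D(\tau)=D_0\). Now fix \(D_0\) and translate time by \(T_N=-\tau\).
Then \(\Theta(0)\asymp1\), and \eqref{con:clock} follows by integration.
\end{proof}

By \eqref{con:clock}, \(T_N\to\infty\). Moreover, uniformly in \(N\),
the scale \(D\) is bounded on bounded time intervals and is large at
large times.

\subsection{A barrier for the higher derivatives}

We next compare the linearized energies with \(q^2\).

\begin{proposition}\label{con:high}
For each odd \(k\ge5\) there are \(t_k\ge0\) and \(C_k\), independent of
\(N\), such that the remainder of \(u_N\) satisfies
\begin{equation}\label{con:high-bound}
 \|w(t)\|_{k,\lambda}\le C_kB(D(t)),\qquad t_k\le t\le T_N .
\end{equation}
\end{proposition}

\begin{proof}
Write \(k=2n+1\), so that \(n\ge2\), and set
\[
 \cE=\ip{\cL\cA^nw}{\cA^nw}.
\]
The operator \(\cL\) is the sum of \(1-\lambda^2\Delta\) and a potential
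term. This term and its derivative \(\lambda\partial_\lambda\) are
uniformly bounded in each scaled norm. When we expand the \(k\) factors
\(\cL\) in \(\cE\), the part containing no potential is
\(\|w\|_{k,\lambda}^2\), and every other part is
\(O(\|w\|_{k,\lambda}\|w\|_{k-1,\lambda})\). Interpolation gives
\begin{equation}\label{con:garding}
 \tfrac12\|w\|_{k,\lambda}^2-C\|w\|_2^2\le\cE\le C\|w\|_{k,\lambda}^2 .
\end{equation}

Consider a time at which \(\cE\le q^2\). By \eqref{con:garding},
\eqref{mod:size} and \eqref{con:q}, we have
\(\|w\|_{k,\lambda}\lesssim B\) at that time. We claim that
\begin{equation}\label{con:slow}
 |\cE_s|\lesssim B^3 .
\end{equation}
Differentiating one factor \(\cL\) replaces it by the second-order
operator \(-h\lambda\partial_\lambda\cL\). Such terms contribute
\(O(|h|\|w\|_{k,\lambda}^2)=O(B^3)\). The remaining term is
\(2\ip{\cL\cA^nw}{\cA^nw_s}\), in which we substitute
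\eqref{mod:equation}. The part \(\cA w\) contributes nothing, because
\(\ip{\cL z}{\cA z}=\ip{\cL z}{-i\cL z}=0\) for smooth \(z\). By
\eqref{mod:kernel}, \(\cA(i\varphi)=\cO(B)\) and
\(\cA\psi=2i\varphi+\cO(B)\). As \(n\ge2\), this implies
\[
 \|\cA^n(i\omega\varphi+h\psi)\|_{1,\lambda}
 \lesssim(|\omega|+|h|)B\lesssim B^2 .
\]
Finally, \eqref{mod:g}, \eqref{prof:main} and the algebra property give
\(\|\cA^ng\|_{1,\lambda}\lesssim\|g\|_{k,\lambda}\lesssim B^2\). Since
\(|\ip{\cL z}{z'}|\lesssim\|z\|_{1,\lambda}\|z'\|_{1,\lambda}\) and
\(\|\cA^nw\|_{1,\lambda}\lesssim B\), the claim follows.

On the other hand, \(-(q^2)_s\asymp DB^3\) by \eqref{con:q}. Hence there
is \(D_k\) such that
\begin{equation}\label{con:barrier}
 (q^2-\cE)_s<0\qquad\text{whenever }\cE\le q^2\text{ and }D\ge D_k .
\end{equation}
At \(t=T_N\) we have \(q^2=B(N)^2\), while \(\cE\lesssim N^2B(N)^4\) by
\eqref{prof:terminal}. After increasing \(D_k\), we thus have
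\(\cE<q^2\) at \(T_N\) if \(N\ge D_k\). By \eqref{con:clock} we can
choose \(t_k\) so that \(D\ge D_k\) on \([t_k,T_N]\). If \(q^2-\cE\)
vanished in this interval, then \eqref{con:barrier} would make it
decrease from its last zero until \(T_N\), where it is positive. So
\(\cE<q^2\) on \([t_k,T_N]\), and \eqref{con:garding} gives
\eqref{con:high-bound}.
\end{proof}

\subsection{The limiting solution and its asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(N\to\infty\) through the integers. By \eqref{con:clock} and
Proposition~\ref{con:high}, the functions \(u_N(t_5)\) are bounded in
\(H^5\). A subsequence converges in \(H^2\). Let \(u\) be the solution
which equals this limit at time \(t_5\). It has the symmetries of the
square, mass \(m\), and energy \(\lim E(v_N)=0\). By
Proposition~\ref{glob:prop} it is global, and continuous dependence
gives \(u_N\to u\) in \(H^2\), locally uniformly in time.

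Subtract a multiple of \(2\pi\) from the phase of \(u_N\), so that its
value at time zero lies in \([0,2\pi)\). By \eqref{con:clock} and
\eqref{con:lipschitz}, the parameters \((D,\gamma)\) of \(u_N\) are
uniformly bounded and uniformly Lipschitz on each bounded interval.
Along a further subsequence they converge locally uniformly on
\([0,\infty)\). With the limiting parameters, \(u\) satisfies
\eqref{mod:decomposition}, \(D\ge D_0\),
\(\|w\|_{1,\lambda}\le\delta\) and \eqref{con:clock} for all \(t\ge0\).
By weak lower semicontinuity it also satisfies \eqref{con:high-bound}
for all \(t\ge t_k\) and all odd \(k\ge5\).

In particular \(u(t_k)\in H^k\). Since the lifespan does not depend on
the regularity, \(u\in C(\R;H^k)\) for every \(k\). The equation then
gives \(u\in C^\infty(\R\times\T_L^2)\). The continuous functions
\(\lambda,\gamma\) solve a smooth system whose Jacobian
\eqref{mod:jacobian} is invertible, so they are smooth for \(t>0\).

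Taking logarithms in \eqref{con:clock} gives
\(D=2\log t+\frac{11}2\log D+O(1)\) for large \(t\). Hence
\(D\asymp\log t\), and \eqref{intro:scale} follows. The scaled norms
increase with \(k\), so \eqref{con:high-bound} holds at every order for
large \(t\). Therefore
\[
 \|u(t)-e^{i\gamma}Q_\lambda\|_{H^k}\le\lambda^{-k}\|w\|_{k,\lambda}
 \lesssim D^kB\asymp t^{-1}(\log t)^{k-3},
\]
which is \eqref{intro:profile}. Finally, put \(a=2\pi\lambda/L\) and
\(\widehat Q(\xi)=\int e^{-iy\cdot\xi}Q(y)\,dy\). The Fourier
coefficients of \(Q_\lambda\) are \(\lambda L^{-2}\widehat Q(aj)\), so
for real \(s>0\),
\[
 \lambda^{2s}\|Q_\lambda\|_{H^s}^2
 =\frac{a^2}{(2\pi)^2}\sum_{j\in\Z^2}(\lambda^2+|aj|^2)^s|\widehat Q(aj)|^2
 \longrightarrow\|Q\|_{\dot H^s(\R^2)}^2\qquad(\lambda\to0).
\]
These Riemann sums converge because \(\widehat Q\) is a Schwartz
function. With \eqref{intro:scale} and \eqref{intro:profile}, this
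proves \eqref{intro:growth}.
\end{proof}

\section{Global existence at critical mass}\label{sec:global}

It remains to exclude finite-time blow-up when \(M=m\) and \(E\le0\). We
follow the plan of \cite[Section~4]{Chen26}, and obtain the
concentration of mass by the measure argument of Lions \cite{Lions85}.
Both steps rest on one periodic version of \eqref{prof:gn}.

\begin{lemma}\label{glob:gn}
For each \(p\in\T_L^2\) there is a smooth function \(W\ge0\), vanishing
near \(p\), such that
\begin{equation}\label{glob:inequality}
 \|v\|_4^4\le\frac2mM(v)\Big(\|\nabla v\|_2^2+\int W|v|^2\Big),
 \qquad v\in H^1(\T_L^2).
\end{equation}
\end{lemma}

\begin{proof}
Take finitely many smooth real functions \(\theta_j\) with
\(\sum\theta_j^2=1\), each supported in a disc of radius less than
\(L/2\), and one of them equal to \(1\) near \(p\). Put
\(W=\sum|\nabla\theta_j|^2\). By the triangle inequality in \(L^2\) and
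\eqref{prof:gn},
\[
 \|v\|_4^2\le\sum_j\|\theta_jv\|_4^2
 \le\Big(\frac2m\Big)^{1/2}\sum_j\|\theta_jv\|_2\|\nabla(\theta_jv)\|_2 .
\]
Now use the Cauchy--Schwarz inequality and
\(\sum\|\nabla(\theta_jv)\|_2^2=\|\nabla v\|_2^2+\int W|v|^2\).
\end{proof}

\begin{proposition}\label{glob:prop}
An \(H^2\) solution of \eqref{eq:nls} with \(M(u)=m\) and \(E(u)\le0\)
exists for all \(t\in\R\).
\end{proposition}

\begin{proof}
Otherwise there is a bounded sequence of times \(t_n\) with
\(\|\nabla u(t_n)\|_2\to\infty\). Normalize \(|u(t_n)|^2\,dx\),
\(|\nabla u(t_n)|^2\,dx\) and \(|u(t_n)|^4\,dx\) to probability
measures. Along a subsequence they converge weakly to probability
measures \(\mu\), \(\nu\) and \(\sigma\). Apply \eqref{glob:inequality},
with any fixed \(W\), to \(fu(t_n)\), where \(f\) is smooth and real.
Divide by \(\|u(t_n)\|_4^4\), which is at least
\(2\|\nabla u(t_n)\|_2^2\) because \(E(u)\le0\). In the limit,
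\[
 \int f^4\,d\sigma\le\int f^2\,d\mu\int f^2\,d\nu .
\]
Smooth functions are dense in \(L^4(\mu+\nu+\sigma)\), so
\(\sigma(F)\le\mu(F)\nu(F)\) for every Borel set \(F\). Summing over a
partition of the torus into small squares gives \(1\le\max_F\mu(F)\).
Thus \(\mu\) is carried by sets of arbitrarily small diameter, and is
the Dirac mass at some point \(p\).

Take \(W\) from Lemma~\ref{glob:gn} for this point, and put
\[
 \vartheta(x)=\sum_{j=1}^2\sin^2\frac{\pi(x_j-p_j)}L,\qquad
 V(t)=\int\vartheta|u(t)|^2>0 .
\]
Then \(V(t_n)\to0\) and \(|\nabla\vartheta|^2+W\lesssim\vartheta\). The
equation gives \(V'=2\Im\int\overline u\,\nabla\vartheta\cdot\nabla u\).
Applying \eqref{glob:inequality} to \(e^{\pm i\vartheta}u(t)\), we obtain
\[
 \|\nabla u\|_2^2\le\frac12\|u\|_4^4
 \le\|\nabla u\|_2^2\pm V'+\int(|\nabla\vartheta|^2+W)|u|^2 .
\]
Hence \(|V'|\lesssim V\). By Gronwall's inequality, \(V\) has a positive
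lower bound on bounded subsets of the lifespan. This contradicts
\(V(t_n)\to0\).
\end{proof}

\end{document}
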